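# Undecidability with a single discount factor: games, synthesis and threshold probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a rational discount factor λ that is not of the form 1/n. We prove that three problems listed as open by Filiot, Gentilini and Raskin are undecidable: discounted-sum games with imperfect information, multi-objective discounted-sum games, and realizability for functional discounted-sum automata. For the same λ, it is undecidable whether a fully observable Markov decision process with one reward function can make its discounted return nonnegative with probability greater than 1/2. All these problems are decidable when λ = 1/n, so the classification of rational discount factors is complete. A separate short argument shows that multi-objective stochastic games with randomized strategies are undecidable.

## 1. Introduction

For a rational λ ∈ (0,1) and a bounded sequence of weights, write

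$$\mathrm{DS}(r_1r_2\cdots)=\sum_{i\ge1}\lambda^i r_i .$$

Call λ *integral* if 1/λ is an integer. We compare sums with 0, so it makes no difference whether the sum starts at λ⁰ or λ¹, or whether weights are integers or rationals.

### Previous results

Two-player games with perfect information and one discounted-sum threshold are in NP ∩ coNP [20]. Filiot, Gentilini and Raskin [13] proved the same bound for realizability of deterministic discounted-sum automata. They showed that realizability is undecidable for functional sum, average and ratio automata, and left the discounted case open. They also list as open discounted-sum games with imperfect information (see [12]) and with several objectives (see [9]).

For integral λ, such problems are finite-state [5]. For non-integral λ, the known obstacle has been the *target discounted-sum problem* of Boker, Henzinger and Otop [6], which asks whether some sequence of given weights has a prescribed sum. That problem is open. It reduces to exact-value games [14] and to multi-objective percentile queries [18], but these reductions do not give undecidability.

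The probability that the discounted return of a Markov decision process (MDP) exceeds a threshold was studied by White [19]. Approximation results and an algorithm for the almost-sure case are known [7, 18]. Recently Bertrand et al. [3] computed the probability of hitting an exact target in a Markov chain, approximated threshold probabilities in Markov chains, and solved exact-value games for finite-memory strategies.

The undecidability results I know for such models use either several discount factors in one automaton [4] or hidden randomness [15].

### New results

A *game* is played by Eve and Adam on a finite weighted graph, where the owner of the current vertex picks the next edge. Under *imperfect information* [12], Eve picks an action and Adam picks a transition carrying that action. Eve observes only the class of the current state in a given partition.

In the *realizability problem* [13], players I and O alternately choose letters, and O may end the word with a special letter ⊣. Player O must eventually produce a word that a given automaton accepts with positive value. An automaton is *functional* if all accepting runs on a word have the same value. Unambiguous automata are functional.

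**Theorem 1.** For every fixed non-integral rational λ, the following problems are undecidable.

- **(a)** In a perfect-information game with weights in ℤ³, can Eve force all three discounted sums to be ≥ 0? Can she force all three to be > 0?
- **(b)** In a perfect-information game with weights in ℤ², can Eve force DS = (0,0)?
- **(c)** In an imperfect-information game with weights in ℤ, can Eve force DS ≥ 0? Can she force DS > 0?
- **(d)** Is a given unambiguous discounted-sum automaton realizable?

The non-strict and exact problems are Π⁰₁-complete. The strict problems and (d) are Σ⁰₁-complete.

The next problem is the target discounted-sum problem with one added universal quantifier.

**Theorem 2.** For every fixed non-integral rational λ, it is Π⁰₁-complete to decide whether a nondeterministic discounted-sum automaton has a run of value exactly 0 on every infinite word.

**Theorem 3.** For every fixed non-integral rational λ, it is undecidable whether a finite, fully observable MDP with rational probabilities and one integer reward function has a policy with Pr(DS ≥ 0) > 1/2. This holds even if only one state offers a choice, and that choice is between two actions.

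For integral λ, all problems in Theorems 1–3 are decidable (Section 7).

The last result concerns several *expected* payoffs in turn-based stochastic games. This problem was known to be undecidable for deterministic strategies [10], and decidable for stopping games with two objectives [8]. The general case, with randomized strategies, is stated as open in [2, 10].

**Theorem 4.** It is undecidable whether Eve has a randomized strategy in a turn-based stochastic game that guarantees given lower bounds on several reachability probabilities. The same holds for several expected discounted sums, for any fixed rational λ.

We do not settle the target discounted-sum problem itself, one-dimensional exact-value games, or universality and inclusion of automata under the usual min or max semantics.

### Method

Rescale the partial sum at each step and view it as a register. For non-integral λ this register has two useful properties.

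First, its reachable values are dense in an interval. A player can therefore load it with an arbitrary finite word, which can afterwards be read in only one way.

Second, the smallest nonzero value reachable in n steps is known exactly. Left alone, that value stays bounded for a number of steps proportional to n. So a register can measure the ratio of two time intervals.

In our games, one player commits to a word describing a computation, and the other may challenge one ratio in that word.

## 2. Registers

Given weights r₁, r₂, …, define the *register* by z₀ = 0 and zₙ = zₙ₋₁/λ + rₙ. Then

$$\mathrm{DS}(r_1r_2\cdots)=\lambda^n\bigl(z_n+\mathrm{DS}(r_{n+1}r_{n+2}\cdots)\bigr).\tag{1}$$

In particular, DS = 0 if the register stays bounded.

**Lemma 5 (choosing a sum).** Let Q be a point, a segment or an axis-parallel rectangle, with rational vertices. For any rational discount factor λ, one can construct a one-vertex weighted graph whose infinite paths have exactly Q as their set of discounted sums.

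*Proof.* For a segment Q = [u,v], choose an integer J ≥ 1/λ and put $u_j=u+j(v-u)/J$ for 0 ≤ j ≤ J. Take loops of weights $(1-\lambda)u_j/\lambda$. The segments $(1-\lambda)u_j+\lambda Q$ lie in Q, and they cover Q because (1−λ)/J ≤ λ. Iterating the inclusion shows that every sum lies in Q. Iterating the covering expresses every point of Q as a sum. Points are degenerate segments, and rectangles are obtained by taking products. ∎

In Sections 2–6, λ is non-integral. Replacing each transition by m transitions, the first m−1 of weight zero, simulates the factor $\lambda^m$ with the factor λ. We call this *padding*. Write

$$\beta=\lambda^{-m}=p/q,\qquad \gcd(p,q)=1,\quad q\ge2 .$$

We may take β as large as we wish, and we always assume β ≥ 4. Put

$$\theta=\frac{\log p}{\log\beta}>1,\qquad h=\frac{\beta}{\beta-1},\qquad D=\{j/q: j\in\mathbb Z,\ |j|\le p\}.$$

The number θ does not depend on m. We have 1 < h ≤ 4/3. Also h ∉ ℤ[1/q], since its reduced denominator p−q exceeds 1 and is coprime to q.

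Elements of D are called *digits*. A digit sequence drives the register $y_0=0$, $y_i=\beta y_{i-1}+d_i$. Note that $y_i\in q^{-i}\mathbb Z$. The sequence is *safe* if all $|y_i|\le h$.

For 1 ≤ n ≤ N, an *(n,N)-attempt* is a digit sequence $d_1,\dots,d_N$ with $d_1\notin\mathbb Z$ and $d_i=0$ for i > n.

**Lemma 6 (measuring time).**

1. For n ≥ 1, every point of $q^{-n}\mathbb Z\cap[-h,h]$ is reached by a safe sequence of length n.
2. If N ≤ θn, there is a safe (n,N)-attempt.
3. If N ≥ θn+1, every (n,N)-attempt has $|y_N|>h$.

The backward division in the proof comes from rational-base numeration [1]. The growth of denominators is used in [6].

*Proof.* (1) Let $y=u/q^n$ with |y| ≤ h. Choose an integer j with $jq^{n-1}\equiv u\pmod p$ and |j−qy| ≤ p/2. Then |j| ≤ p/2+qh ≤ p, so j/q is a digit. The predecessor

$$\frac{y-j/q}{\beta}=\frac{u-jq^{n-1}}{p\,q^{n-1}}$$

lies in $q^{-(n-1)}\mathbb Z$ and has absolute value at most 1/2. After n such steps we reach an integer of absolute value at most 1/2, which is 0.

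(2) Use (1) to reach $y_n=q^{-n}$. The first digit is not an integer, since otherwise $y_n\in q^{-(n-1)}\mathbb Z$. Under the remaining zero digits the register grows to $\beta^{N-n}q^{-n}=\beta^{N-\theta n}\le1$.

(3) Since $d_1\notin\mathbb Z$, the valuation v at some prime dividing q satisfies $v(y_1)<0$. If $v(y_i)<0$, then $v(\beta y_i)<-v(q)\le v(d_{i+1})$, so $v(y_{i+1})<0$. Hence $y_n\ne0$, and so $|y_n|\ge q^{-n}$. Therefore $|y_N|\ge\beta^{N-\theta n}\ge\beta>h$. ∎

Now let Σ = Σ₀ ∪ {#} be an alphabet with an end letter # ∉ Σ₀, and suppose β ≥ 3|Σ|+2. Fix an injection κ : Σ → {3, 6, …, 3|Σ|}. Each −κ(σ) is a digit.

For real x, put x·σ = βx − κ(σ), and extend this action to words. Say that x *spells* w if |x·u| ≤ h for every prefix u of w.

**Lemma 7 (storing a word).**

1. x spells w if and only if |x·w| ≤ h.
2. x spells at most one word in Σ₀\*#.
3. For every w and every nonempty open interval J ⊆ [−h,h], some safe digit sequence reaches an x with x·w ∈ J.

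*Proof.* If |x·σ| ≤ h, then |x| ≤ (h+3|Σ|)/β ≤ 1. Backward induction gives (1).

Two distinct words of Σ₀\*# differ at some position. At the first such position the two registers differ by at least 3 > 2h. This gives (2).

The set of x with x·w ∈ J is an open interval, contained in [−h,h] by (1). It meets ℤ[1/q], which is dense because q ≥ 2. Lemma 6(1) now gives (3). ∎

## 3. Encoding computations by distances

A two-counter machine M has finitely many transitions, each labelled inc(j), dec(j) or zero(j) for a counter j ∈ {1,2}. A decrement requires a positive counter, and a zero test requires a zero counter. The machine *halts* if some path from its initial state to its final state can be executed from counter values (0,0). Halting is Σ⁰₁-complete [16].

We use eight *marks*: O, A, and $B_r,C_r$ for r = 0,1,2. A *probe* is an ordered pair of marks. A letter of Σ₀ consists of a set of marks, a set of probes, and at most one transition of M.

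Suppose a word has a probe (X,Y) at position t₀. Let t₁ be the first position after t₀ marked X, and let t₂ be the first position after t₁ marked Y. The *defect* of the probe is

$$\Delta=(t_2-t_0)-\theta(t_1-t_0).$$

Put s = ⌈θ⌉+1.

**Proposition 8.** From M one can compute a regular language L ⊆ Σ₀\*# with the following properties. For every probe in a word w ∈ L, the positions t₁ and t₂ exist and t₂+s < |w|. Moreover:

1. If M halts, some word of L has |Δ| < θ at every probe.
2. If some word of L has |Δ| < s at every probe, M halts.

*Proof.* Represent counter j as $e_j-e_0$, where e₀, e₁, e₂ start at zero and never decrease. Each transition adds a vector δ ∈ {0,1}³ to e. For inc(j), it increments $e_j$. For dec(j), it increments the other two entries. For zero(j), δ = 0.

Put η = 2s/(θ−1), and fix an integer K > η(θ+1)/(θ−1). The integers s and K depend only on λ.

A word of L consists of rows 0, …, T for some T ≥ 0, then s blank letters, then #. It must satisfy the following conditions.

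- **(L1)** Row k contains each mark exactly once, at positions $o_k<a_k<b_{k,r}<c_{k,r}$. Marks with different indices r may share a position. All marks of row k precede $o_{k+1}$.
- **(L2)** The letters at $o_0,\dots,o_{T-1}$ carry a path of transitions from the initial to the final state. Let $\delta_k$ be the vector of transition k, and let $e_k=\sum_{i<k}\delta_i$.
- **(L3)** $b_{0,0}=b_{0,1}=b_{0,2}\ge a_0+K$.
- **(L4)** If transition k is zero(j), then $b_{k,j}=b_{k,0}$. If it is dec(j), then $c_{k,0}\le b_{k,j}$.
- **(L5)** Position $a_k$ carries the three probes $(B_r,C_r)$. For k < T, position $o_k$ carries (A,A). For each r it also carries $(B_r,B_r)$ if $\delta_{k,r}=0$, and $(C_r,B_r)$ if $\delta_{k,r}=1$. There are no other probes.

A finite automaton can check these conditions, and they guarantee the claim about t₁ and t₂.

*Proof of (2).* Define the lengths $u_{k,r}=b_{k,r}-a_k$ and $v_{k,r}=c_{k,r}-a_k$. The probes at $a_k$ give $|v_{k,r}-\theta u_{k,r}|<s$. Subtracting the defect of (A,A) from the other defects at $o_k$ gives

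$$|u_{k+1,r}-\theta u_{k,r}|<2s\ \text{ if }\delta_{k,r}=0,\qquad |u_{k+1,r}-\theta v_{k,r}|<2s\ \text{ if }\delta_{k,r}=1 .$$

Give $u_{k,r}$ the *level* $k+e_{k,r}$, and give $v_{k,r}$ the level $k+e_{k,r}+1$. Let ℓ₀ ≥ K be the common value of the three lengths $u_{0,r}$.

A length ℓ of level E arises from ℓ₀ by E multiplications by θ, each with additive error less than 2s. Hence

$$|\ell\theta^{-E}-\ell_0|\le 2s\sum_{i\ge1}\theta^{-i}=\eta .$$

The choice of K gives θ(ℓ₀−η) > ℓ₀+η. So a length of higher level is strictly larger than one of lower level. Condition (L4) now implies $e_{k,j}=e_{k,0}$ at every zero test and $e_{k,j}\ge e_{k,0}+1$ at every decrement. The path can therefore be executed.

*Proof of (1).* Take a halting execution of length T. We first place the marks at real positions.

Let ω be the largest of the numbers $K\theta^{k+e_{k,r}+1}$. Working backwards from $g_T=1$, choose $g_k\ge1$ with $(\theta-1)g_k\ge g_{k+1}+\omega+1$. Put

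$$a_0=1+g_0,\qquad a_{k+1}=a_k+(\theta-1)g_k,\qquad o_k=a_k-g_k,$$

$$b_{k,r}=a_k+K\theta^{k+e_{k,r}},\qquad c_{k,r}=a_k+K\theta^{k+e_{k,r}+1}.$$

Every defect is zero, and (L3) and (L4) hold. Every strict inequality in (L1) holds with a gap of at least 1, because (θ−1)K > 1 and $o_{k+1}\ge a_k+\omega+1$.

Round all positions down. This preserves (L1), (L3) and (L4). A defect becomes $\theta f_1-f_2-(\theta-1)f_0$ with $f_0,f_1,f_2\in[0,1)$, so its absolute value is less than θ. ∎

### Trials

Two players, Prover and Refuter, will dispute whether M halts. To each probe we attach two *trials*. Each is an (n,N)-attempt whose digits are played at positions t₀+1, …, t₀+N.

| Trial | n | N | N − θn |
|---|---|---|---|
| Prover's | t₁−t₀+1 | t₂−t₀ | Δ−θ |
| Refuter's | t₁−t₀ | t₂−t₀+s | Δ+s |

A finite automaton reading the word can enforce the form of either attempt and recognize its end. On a word of L, both trials end before #. Since s ≥ θ+1, Lemma 6 gives two facts.

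- **(T1)** If |Δ| < θ, Prover's trial has a safe attempt, and every attempt in Refuter's trial ends outside [−h,h].
- **(T2)** If Δ ≥ s, every attempt in Prover's trial ends outside [−h,h]. If Δ ≤ −s, Refuter's trial has a safe attempt.

## 4. Proof of Theorem 1

Given M, construct Σ and L. Then choose m ≥ 3 with β ≥ 3|Σ|+2. This order of choices is legitimate because θ does not depend on m.

### 4.1 An auxiliary game

The game has a finite control and two registers (x,y), initially (0,0). In each round, Refuter may first issue a challenge, when the rules below allow one. Then a designated *mover* chooses a move with a vector (d,d′), and

$$(x,y)\leftarrow\beta(x,y)+(d,d').$$

A mover who leaves the square [−h,h]² loses immediately. Otherwise the control may declare a winner. Refuter wins infinite plays.

**Loading.** Prover plays vectors (d,0) with d ∈ D. With each move she decides whether to keep loading or to begin reading.

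**Reading.** Prover chooses a letter σ and plays (−κ(σ),0). The control runs a deterministic automaton for L. When # is read, Prover wins if the word is in L and loses otherwise.

**Challenge.** Immediately after a letter carrying a probe, Refuter may start either trial for that probe. He can do this only once. The owner of the trial then becomes the mover. In each round the mover chooses a letter σ and a digit d′ permitted by the trial, and plays (−κ(σ),d′). The mover loses by choosing #, and otherwise wins on completing the trial.

**Lemma 9.** If M halts, Prover has a winning strategy. Otherwise Refuter has one.

*Proof.* Suppose the loaded value x spells a word w ∈ L. A mover who departs from w leaves the square, because distinct codes differ by more than 2h. So both players know w and must follow it. Also y = 0 when a trial starts.

Suppose M halts. By Lemma 7, Prover can load a value spelling the word of Proposition 8(1). She wins if there is no challenge. By (T1), she also wins either trial.

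Suppose M does not halt. If loading never ends, Refuter wins. If the loaded value spells no word of L, he never challenges, and Prover cannot win. Otherwise it spells a unique w ∈ L. By Proposition 8(2), some probe of w has |Δ| ≥ s. Refuter challenges this probe, choosing Prover's trial if Δ ≥ s and his own if Δ ≤ −s. He wins by (T2). ∎

### 4.2 Three objectives

We now build an ordinary game with discount factor λ. Give one of the two roles to Eve and the other to Adam.

A round takes m edges. On the first, Refuter makes his challenge decision. On the second, the mover chooses a move. On the third, the other player may *object*, by asserting that the new registers satisfy a named one of the inequalities

$$x>h,\qquad x<-h,\qquad y>h,\qquad y<-h.$$

Any remaining edges are forced. The last edge of the round has weight (d, d′, −d−d′), and the others have weight zero. After each round, the register in (1) is therefore (x, y, −x−y).

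If there was an objection, play enters a gadget that the objector wins exactly when the assertion is true. Otherwise, if the control declares a winner, play enters a gadget won by that player. Otherwise the next round begins.

Each gadget is a vertex of Eve given by Lemma 5, at which she chooses the remaining sum from a set Q. Put R = βh+β and H = 3R. A move from inside the square gives |x|, |y| ≤ R. Also x, y ≠ ±h, because x, y ∈ ℤ[1/q]. For a ∈ {h,−h}, we use these sets:

| Required outcome | Q |
|---|---|
| Eve wins | {(H,H,H)} |
| Adam wins | {(−H,−H,−H)} |
| Eve wins iff x > a | {(−a,H,H)} |
| Eve wins iff x < a | {(H, ξ, a−ξ) : −H ≤ ξ ≤ H} |

The first three rows are correct by (1). In the fourth, the last two coordinates of the total are y+ξ and a−x−y−ξ. They add up to a−x, and Eve can make them equal by taking ξ = (a−x)/2 − y. Since x ≠ a, each gadget works for both the strict and the non-strict objective. The gadgets for y are symmetric. For an objection by Adam, we use the gadget of the reverse inequality.

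Consider the player who wins the auxiliary game. Let this player follow the winning strategy and object, truthfully, exactly when the opponent leaves the square. This player never leaves the square, so any objection by the opponent is false. If a gadget is reached, it is reached with |x|, |y| ≤ R, and this player wins it.

If no gadget is reached, the play is an infinite play of the auxiliary game, so this player is Refuter. The registers stay bounded, and DS = (0,0,0). This outcome satisfies the non-strict objective and violates the strict one. Lemma 9 now gives:

- With Eve as Refuter, she can force all sums to be ≥ 0 if and only if M does not halt.
- With Eve as Prover, she can force all sums to be > 0 if and only if M halts.

This proves hardness in (a).

### 4.3 An exact target in two dimensions

Let Eve be Refuter and drop the third coordinate. For a gadget that Eve should win exactly when an inequality holds, let P be the closed rectangle that this inequality cuts out of [−R,R]², and take Q = −P. Eve can make the total zero exactly when (x,y) ∈ P. Use Q = [−R,R]² for an unconditional win and Q = {(H,H)} for an unconditional loss. The argument of Section 4.2 applies unchanged and proves hardness in (b).

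### 4.4 Imperfect information

Take a game from (a), with each vertex recording the last edge taken. Make three copies, and use coordinate i as the weight in copy i. On an initial transition of weight zero, Adam chooses a copy. Eve observes the vertex but not the copy. Her action selects the edge at her own vertices and is ignored at Adam's.

Her observation-based strategies amount to strategies in the original game. Such a strategy wins exactly when it meets the threshold in all three coordinates. This proves hardness in (c).

### 4.5 Realizability

Take a strict game from (a) for the factor λ², which is also non-integral. Let W bound the absolute values of its weights. Player O takes Eve's role, and player I takes Adam's.

On its first transition, the automaton guesses i ∈ {1,2,3}. It is otherwise deterministic. A pair of letters, one from I and then one from O, simulates one edge. The letter of the player who owns the current vertex selects the edge, and the other letter is ignored. We let every ordinary letter select some edge, so I has no illegal moves. The first letter has weight zero, and the second carries coordinate i of the edge weight.

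In place of an ordinary letter, O may play *stop*, which has weight −W/(1−λ²). The next letter of I is interpreted as an index j ∈ {1,2,3}, and O then plays ⊣. These last two letters have weight zero. The run accepts if and only if i = j. The automaton is therefore unambiguous.

Suppose O stops after n simulated edges. She wins against every j exactly when all three partial sums exceed $\lambda^{2n+2}W/(1-\lambda^2)$. This quantity bounds the absolute contribution of every continuation of the game. So a winning strategy for O gives one for Eve, who continues arbitrarily after the stop.

Conversely, on every play of a winning strategy for Eve, the three partial sums converge to positive limits. They eventually exceed the bound, and O can stop then. This proves hardness in (d).

The matching upper bounds are in Section 7. ∎

## 5. Proof of Theorem 2

Here the input word serves as the commitment, so one register is enough. We work with the factor 1/β. To pad, the automaton ignores the first m−1 letters of each block of m.

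Extend each letter of Σ by one digit for every probe type (X,Y). The track of that type holds the first n digits of Prover's attempts. Attempts on the same track do not interfere. Each type occurs at most once per row, and the first n digits of an attempt from row k lie after $o_k$ and no later than $o_{k+1}$.

Let L′ consist of the extended words that project into L and in which each written attempt begins with a non-integer digit. This language is regular.

The automaton has a *main run*, which simulates a deterministic automaton for L′ with weight zero. At the first #, this run enters a sink. The sink's loops have weight 1 if the prefix read is in L′, and weight 0 otherwise.

Before the first #, just after a letter carrying a probe, the automaton may branch off in two ways.

- It may run Refuter's trial, guessing the digits and using them as weights. At the end it enters the gadget of Lemma 5 for [−h,h].
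- It may run Prover's trial, using the written attempt as weights. After any step of the trial, and after the last step at the latest, it enters the gadget for [h,R] or for [−R,−h].

Gadget loops read every letter.

If the input has no prefix in L′, the main run has value 0. Suppose it has such a prefix. Then the main run has nonzero value. By (1), a branch of the first kind can have value 0 exactly when some attempt ends in [−h,h]. A branch of the second kind can have value 0 exactly when the written attempt is unsafe. Indeed, the register never equals ±h, and its first value outside [−h,h] has absolute value at most R.

If M halts, annotate the word of Proposition 8(1) with safe attempts and extend it arbitrarily. By (T1), no run on this word has value 0. If M does not halt, Proposition 8(2) and (T2) give a run of value 0 on every word. This proves hardness, and the upper bound is in Section 7. ∎

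## 6. Proof of Theorem 3

A *probabilistic automaton* over Σ₀ has a rational initial distribution, a rational stochastic matrix for each letter, and a set of accepting states. Write acc(u) for the probability that it accepts u. It is undecidable whether some word u has acc(u) > 1/2 [17, 11].

Given such an automaton, choose β and κ as in Section 2. We construct an MDP with factor 1/β. Padding then gives the factor λ and adds no choices.

**A reference distribution.** Let d₁, d₂, … be independent and uniform on D. Put

$$Z=\sum_{i\ge1}\beta^{-i}d_i,\qquad F(x)=\Pr(x+Z\ge0).$$

The variable Z is symmetric and |Z| ≤ h.

It also has no atoms. If x+Z = 0, the register started at x must stay in [−h,h]. At every step, at least one of the digits ±β takes it outside this interval. So the event has probability zero. It follows that F is continuous and F(0) = 1/2.

Define Z⁺ and Z⁻ by replacing d₁ with |d₁| and −|d₁| respectively, and define F⁺ and F⁻ accordingly. By symmetry of D, we have F = (F⁺+F⁻)/2.

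The function ψ = F⁺ − F⁻ is continuous and nonnegative, and it vanishes outside [−h,h]. Its integral is E[Z⁺] − E[Z⁻] > 0. Hence ψ is positive on some open interval J ⊆ [−h,h].

**The MDP.** The initial state has two actions. The action *wait* produces a uniform digit as reward and returns to the initial state. The action *start* takes the first step of the following Markov chain, which then runs forever.

The chain produces independent uniform digits as rewards. As long as these have the form −κ(σ) with σ ∈ Σ₀, it feeds the letters σ to the probabilistic automaton, using independent randomness. At the first digit not of this form, there are two cases.

- If the digit is −κ(#), the chain draws a fresh uniform digit d. The next reward is |d| if the automaton is in an accepting state, and −|d| otherwise. All later rewards are uniform digits.
- Otherwise, all later rewards are uniform digits.

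**The effect of starting.** Let G(x) be the probability that DS ≥ 0 when *start* is chosen with register x. The chain begins with the digits encoding u# with probability $|D|^{-|u|-1}$. Given this event, its probability of success is

$$\mathrm{acc}(u)F^+(x')+(1-\mathrm{acc}(u))F^-(x')=F(x')+\bigl(\mathrm{acc}(u)-\tfrac12\bigr)\psi(x'),$$

where x′ = x·u#. Outside these disjoint events, the uniform digits are left unchanged. Therefore

$$G(x)-F(x)=\sum_{u\in\Sigma_0^*}|D|^{-|u|-1}\bigl(\mathrm{acc}(u)-\tfrac12\bigr)\,\psi(x\cdot u\#).\tag{2}$$

By Lemma 7(1) and (2), at most one term of this sum is nonzero.

Take any policy, possibly randomized and history-dependent. Let τ be the number of steps before it starts, and let $x_\tau$ be the register at that time. Compare it with the process whose rewards remain uniform after τ. That process succeeds with probability F(0) = 1/2, and the two processes agree when τ = ∞. Conditioning on the history up to τ gives

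$$\Pr(\mathrm{DS}\ge0)=\tfrac12+\mathbb E\bigl[\mathbf 1_{\tau<\infty}\,(G-F)(x_\tau)\bigr].\tag{3}$$

If acc(u) ≤ 1/2 for every u, then (2) and (3) show that no policy exceeds 1/2.

Suppose instead that acc(u) > 1/2 for some u. By Lemma 7(3), some finite digit sequence reaches an x with x·u# ∈ J. For this x, the only nonzero term of (2) is positive. Consider the policy that starts if and when the history equals this digit sequence, and otherwise always waits. It starts with positive probability, so by (3) it exceeds 1/2. ∎

The successful policy is deterministic and has finite memory. So the problem remains undecidable when restricted to such policies.

## 7. Upper bounds and integral factors

Let W bound the absolute values of the weights, and put U = Wλ/(1−λ). By (1), a discounted sum is positive exactly when its register eventually exceeds U. It is negative exactly when the register eventually drops below −U. Once either event occurs, it persists.

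**Upper bounds.** A strict objective is witnessed by a finite prefix of the play. By König's lemma, a winning strategy achieves it within a bounded number of steps. Winning is therefore recursively enumerable. The same reasoning applies to realizability.

A non-strict or exact objective is a safety condition. By compactness, Eve wins exactly when she can maintain it for n steps, for every n. This is a Π⁰₁ condition. Both arguments also apply to observation-based strategies.

In Theorem 2, König's lemma shows that a word has no run of value 0 exactly when all runs on some finite prefix have left [−U,U]. So that problem is in Π⁰₁.

**Integral factors.** Suppose 1/λ is an integer, and scale the weights to integers. Then the registers are integers, and only their values in [−U,U] need to be stored, as in [5]. The problems of Theorems 1–3 reduce to the following decidable problems:

- finite safety and reachability games, with a subset construction for imperfect information and for realizability;
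- universality of a safety automaton;
- maximizing the probability of a safety condition in a finite MDP.

So each problem in Theorems 1–3 is decidable for a fixed rational λ **if and only if** 1/λ is an integer.

## 8. Proof of Theorem 4

This argument does not use Sections 2–5. Take a probabilistic automaton with n states, initial distribution a and matrices $M_\sigma$. We may assume that some state is rejecting. Let C be the rational polytope of distributions that give the accepting states mass at most 1/2.

For b ∈ {0,1}, let $\iota_b$ embed ℝⁿ as block b of ℝⁿ × ℝⁿ. Write $\mathbf e_i$ for the i-th unit row vector. Fix a rational γ ∈ (0,1]. A payoff made in round t is multiplied by $\gamma^t$.

Suppose Adam has so far chosen the word u, and let b = |u| mod 2. In the next round he chooses either *check* or a letter σ.

- After *check*, Eve chooses a vertex c of C. The game ends with payoff $\iota_b(c)$.
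- After σ, a fair coin is tossed. On heads the next round begins. On tails Eve chooses a state i, and the game ends with payoff $2\iota_b(\mathbf e_i)-\gamma\,\iota_{1-b}(\mathbf e_iM_\sigma)$.

This game is finite-state and ends almost surely. Eve's goal is an expected payoff of exactly $\gamma\,\iota_0(a)$ against every strategy of Adam.

A randomized strategy of Eve determines a mean $c_u\in C$ for a check after u. It also determines a distribution $g_{u\sigma}$ of her choice on tails after uσ. Let $E_u$ be the expected payoff when Adam plays u and then checks. Then $E_\varepsilon=\gamma\,\iota_0(c_\varepsilon)$, and

$$E_{u\sigma}-E_u=\gamma\Bigl(\frac\gamma2\Bigr)^{|u|}\Bigl[\iota_b(g_{u\sigma}-c_u)+\frac\gamma2\,\iota_{1-b}(c_{u\sigma}-g_{u\sigma}M_\sigma)\Bigr].$$

If Eve meets her goal, then $c_\varepsilon=a$ and both blocks of every such difference vanish. Hence $c_{u\sigma}=c_uM_\sigma$. It follows that $aM_u=c_u\in C$ for every u. That is, acc(u) ≤ 1/2 for every u.

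Conversely, if this condition holds, Eve can choose $c_u=g_{u\sigma}=aM_u$. Every $E_u$ then equals the target. So does the expected payoff against an infinite word, which is the limit of $E_u$ along its prefixes. Every strategy of Adam is a mixture of these strategies, so Eve meets her goal.

It remains to express the goal by lower bounds.

For discounted sums, implement each round by three transitions and take γ = λ³. Use each coordinate and its negative as objectives.

For reachability, take γ = 1. Replace each terminal payoff $v\in[-2,2]^{2n}$ by a lottery that enters a sink $T_j^\pm$ with probability $(2\pm v_j)/(8n)$, for 1 ≤ j ≤ 2n. Require that $T_j^\pm$ be reached with probability at least $(2\pm\iota_0(a)_j)/(8n)$. These bounds hold exactly when the expected payoff equals the target. ∎
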